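\documentclass[12pt,leqno,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the product theorem for Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koskela and Zhu showed that, for $1<p\leq\infty$, a product of two domains is a $W^{1,p}$-extension domain precisely when both factors are. We give a short proof that uses only textbook facts. For finite $p$, the extension is a weak limit of explicit weighted averages. No Whitney decomposition, trace theorem or characterization of extension domains is needed.
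\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain, that is, a nonempty connected open set, and let $1<p\leq\infty$. The Sobolev space $W^{1,p}(\Omega)$ consists of the real-valued functions that lie in $L^p(\Omega)$ together with their first weak derivatives, and carries the norm $\sum_{|\alpha|\leq1}\|D^\alpha u\|_{L^p(\Omega)}$. We call $\Omega$ a $W^{1,p}$-extension domain if, for some constant $C$, each $u\in W^{1,p}(\Omega)$ is the restriction of a function $v\in W^{1,p}(\R^n)$ with
\[
\|v\|_{W^{1,p}(\R^n)}\leq C\|u\|_{W^{1,p}(\Omega)}.
\]
Below, an \emph{extension} of $u$ always means a function $v$ with this bound. Bounded Lipschitz domains have the extension property \cite{Stein}, and bi-Lipschitz maps preserve it \cite{HKT}. Its behavior under products was determined by Koskela and Zhu \cite{KZ}.

\begin{thm}\label{main}
Let $1<p\leq\infty$, and let $\Omega_1\subset\R^n$ and $\Omega_2\subset\R^m$ be domains. Then $\Omega_1\times\Omega_2$ is a $W^{1,p}$-extension domain if and only if both $\Omega_1$ and $\Omega_2$ are.
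\end{thm}

The hard part is the sufficiency for $p<\infty$. To extend in one variable without losing the derivatives in the other, one wants a linear operator that is bounded on $L^p$ as well as on $W^{1,p}$. In \cite{KZ} this is Shvartsman's operator \cite{Shvar}, which is built from Whitney cubes and reflected quasi-cubes. Its boundedness comes from his trace theorem and a characterization of extension domains by Haj\l asz, Koskela and Tuominen \cite{HKT}. Further characterizations from \cite{HKT} are used for $p=\infty$ and for the converse. One could substitute the lighter operator of Frank, Koskela and Mishra \cite{FKM}, which is estimated by maximal functions, as in \cite{HKT2}. That construction still needs a Whitney decomposition, a partition of unity, the equality $|\partial\Omega|=0$, an approximation by smooth functions, and the measure density theorem of \cite{HKT}.

We keep the two operator bounds from \cite{KZ} and the use of the maximal function from \cite{HKT2,FKM}, but we do not ask our operators to be extension operators. We simply average over the part of $\Omega$ within distance $2\dist(x,\Omega)+2\eps$ of $x$. For $\eps>0$ the average is locally Lipschitz on all of $\R^n$, so nothing has to be checked at the boundary, and its gradient is estimated by the quotient rule. Averaging in both variables and letting $\eps\to0$ gives the extension. Mollification with a variable radius and normalized distance weights are both classical devices, see \cite{Bur} and \cite{Shep}. We include a short proof of the measure density condition, so that no result about extension domains is assumed.

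\section{Preliminaries}

\subsection{Notation and preliminary results}

Positive constants $C$ and $c$ may depend on the exponents and the domains, but never on $\eps$ or on the function being extended. We write $t_+=\max\{t,0\}$, and $v_B$ is the mean of $v$ over an open ball $B$. The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^n)$ for $p>1$, see \cite{Stein}; we apply it to functions on $\Omega$ after extending them by zero. We also use the Sobolev--Poincar\'e inequality \cite[Lemmas 7.12 and 7.16]{GT}: if $1\leq p\leq q<\infty$ and $\frac1p-\frac1q<\frac1n$, then
\begin{equation}\label{SP}
\|v-v_B\|_{L^q(B)}\leq C\,r^{1-n(\frac1p-\frac1q)}\|\nabla v\|_{L^p(B)}
\end{equation}
for all balls $B\subset\R^n$ of radius $r$ and all $v\in W^{1,p}(B)$. Finally, a locally Lipschitz function is differentiable almost everywhere and its pointwise gradient is its weak gradient, while a $W^{1,\infty}$-function $v$ on a ball or on $\R^n$ has a $\|\nabla v\|_{L^\infty}$-Lipschitz representative, see \cite{EG}.

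Both directions of Theorem \ref{main} use differentiation under the integral sign in the following form, where $p'$ is the conjugate exponent.

\begin{lem}\label{integrate}
Let $1<p\leq\infty$, let $G_1\subset\R^n$ and $G_2\subset\R^m$ be open, and let $u\in W^{1,p}(G_1\times G_2)$ and $\psi\in L^{p'}(G_2)$. Then $f(x)=\int_{G_2}u(x,y)\psi(y)\,dy$ satisfies
\[
D^\alpha f(x)=\int_{G_2}D_x^\alpha u(x,y)\psi(y)\,dy\qquad\text{for }|\alpha|\leq1,
\]
and $\|f\|_{W^{1,p}(G_1)}\leq\|\psi\|_{L^{p'}(G_2)}\|u\|_{W^{1,p}(G_1\times G_2)}$.
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(G_2)$, test $u$ against $\varphi(x)\psi(y)$ with $\varphi\in C_c^\infty(G_1)$ to get the formula. H\"older's inequality gives the bound. Since $p'<\infty$, such $\psi$ are dense in $L^{p'}(G_2)$, and the general case follows.
\end{proof}

The next lemma is due to Haj\l asz, Koskela and Tuominen \cite{HKT}, who treat $p<n$, $p=n$ and $p>n$ separately. As in \cite{HKT} and \cite{AGH}, we insert cut-off functions into a Sobolev inequality, but we take an infimum in place of an iteration. A related argument for Haj\l asz spaces, which also uses a non-critical exponent and a neighboring ball, appears in \cite[Lemma 9]{EMT}.

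\begin{lem}\label{density}
Let $\Omega\subset\R^n$ be a $W^{1,p}$-extension domain with $1<p<\infty$. Then $|\Omega\cap B(x,r)|\geq cr^n$ whenever $x\in\Omega$ and $0<r\leq1$.
\end{lem}

\begin{proof}
At the cost of decreasing $c$, we may assume that $5r\leq\diam\Omega$. By connectedness there is $x'\in\Omega$ with $|x-x'|=2r$. Name these two points $a$ and $b$ so that $|\Omega\cap B(a,r)|\leq|\Omega\cap B(b,r)|$, and put $V(t)=|\Omega\cap B(a,t)|$. It is enough to show that $V(r)\geq cr^n$. Set $B=B(x,3r)$ and $s=n+p$, and define $q$ by $\frac1q=\frac1p-\frac1s$.

For $0<t\leq r$, let $v$ be an extension of the function $z\mapsto(1-|z-a|/t)_+$ on $\Omega$. Since $t\leq1$, we have $\|\nabla v\|_{L^p(\R^n)}\leq Ct^{-1}V(t)^{1/p}$. Now $v\geq\frac12$ on $\Omega\cap B(a,t/2)$ and $v=0$ on $\Omega\cap B(b,r)$. Both sets lie in $B$ and have measure at least $V(t/2)$, and $|v-v_B|\geq\frac14$ on one of them. Hence \eqref{SP} gives
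\[
V(t/2)^{1/q}\leq Cr^{1-n/s}\,t^{-1}V(t)^{1/p}.
\]
Dividing by $t^{s/q}=t^{s/p-1}$, we obtain
\[
\left(\frac{V(t/2)}{(t/2)^s}\right)^{1/q}\leq Cr^{1-n/s}\left(\frac{V(t)}{t^s}\right)^{1/p}.
\]
The number $\mu=\inf_{0<t\leq r}V(t)/t^s$ is positive, because $\Omega$ contains a ball around $a$ and $s>n$. Taking the infimum over $t$ yields $\mu^{1/q}\leq Cr^{1-n/s}\mu^{1/p}$, that is, $\mu\geq cr^{n-s}$. Thus $V(r)\geq\mu r^s\geq cr^n$.
\end{proof}

\subsection{Averaging operators}

Given a domain $\Omega\subset\R^n$ and $0<\eps<1$, define for $x,z\in\R^n$
\begin{gather*}
\rho(x)=\dist(x,\Omega)+\eps,\qquad \eta(x)=(1-\dist(x,\Omega))_+,\\
K(x,z)=(2\rho(x)-|x-z|)_+.
\end{gather*}
Note that $K$ is $3$-Lipschitz in $x$. If $f$ is integrable on bounded subsets of $\Omega$, then
\[
If(x)=\int_\Omega K(x,z)f(z)\,dz
\]
is therefore locally Lipschitz on $\R^n$. Also $I1(x)>0$, since $B(x,2\rho(x))$ meets the open set $\Omega$. We set $Af=If/I1$ and $T_\eps f=\eta Af$, so that
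\begin{equation}\label{kernel}
T_\eps f(x)=\int_\Omega k_\eps(x,z)f(z)\,dz,\qquad k_\eps(x,z)=\frac{\eta(x)K(x,z)}{I1(x)}.
\end{equation}
The kernel $k_\eps$ is locally Lipschitz on $\R^n\times\R^n$ and vanishes for $|x-z|\geq4$. Inside $\Omega$ it is an ordinary mollifier: if $\phi_n$ is the multiple of $(2-|\cdot|)_+$ with integral one over $\R^n$, then
\begin{equation}\label{mollifier}
k_\eps(x,z)=\eps^{-n}\phi_n\big((x-z)/\eps\big)\qquad\text{whenever }B(x,2\eps)\subset\Omega.
\end{equation}

\begin{prop}\label{bounds}
Let $\Omega\subset\R^n$ be a $W^{1,p}$-extension domain with $1<p<\infty$. Then, with $C$ independent of $\eps$,
\begin{align}
\|T_\eps f\|_{L^p(\R^n)}&\leq C\|f\|_{L^p(\Omega)}&&\text{for }f\in L^p(\Omega),\label{Lp}\\
\|T_\eps f\|_{W^{1,p}(\R^n)}&\leq C\|f\|_{W^{1,p}(\Omega)}&&\text{for }f\in W^{1,p}(\Omega).\label{W1p}
\end{align}
\end{prop}

\begin{proof}
The function $T_\eps f$ vanishes on the open set where $\dist(\cdot,\Omega)>1$. So fix $x$ with $\dist(x,\Omega)\leq1$; after discarding a null set, we may assume that $If$, $I1$ and $\eta$ are differentiable at $x$. Write $\rho=\rho(x)$ and $B=B(x,3\rho)$.

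Pick $a\in\Omega$ with $|x-a|<\rho$. Then $K(x,\cdot)\geq\rho/2$ on $B(a,\rho/2)$. As $\rho/2<1$, Lemma \ref{density} gives
\begin{equation}\label{lower}
I1(x)\geq c\rho|B|.
\end{equation}
For all $x'$ near $x$, the function $K(x',\cdot)$ vanishes outside $B$. Hence, if $g=1$ or $g=f-\lambda$ with $\lambda\in\R$, then
\begin{equation}\label{upper}
|Ig(x)|\leq2\rho\int_{\Omega\cap B}|g|,\qquad|\nabla Ig(x)|\leq3\int_{\Omega\cap B}|g|.
\end{equation}
In particular $|Af(x)|\leq CMf(x)$, and \eqref{Lp} follows from the maximal theorem.

Now let $f\in W^{1,p}(\Omega)$, let $v$ be an extension of $f$, and take $g=f-v_B$. The functions $Af$ and $Ig/I1$ differ by the constant $v_B$. By the quotient rule, \eqref{lower}, \eqref{upper} and the case $p=q=1$ of \eqref{SP},
\begin{align*}
|\nabla Af(x)|&\leq\frac{|\nabla Ig(x)|}{I1(x)}+\frac{|Ig(x)|\,|\nabla I1(x)|}{I1(x)^2}\\
&\leq\frac{C}{\rho|B|}\int_B|v-v_B|\leq\frac{C}{|B|}\int_B|\nabla v|\leq CM(|\nabla v|)(x).
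\end{align*}
Since $\eta$ is $1$-Lipschitz and $0\leq\eta\leq1$, we get $|\nabla T_\eps f|\leq CMf+CM(|\nabla v|)$ almost everywhere. The maximal theorem and the bound on $v$ now give \eqref{W1p}.
\end{proof}

\section{Proof of Theorem \ref{main}}

For finite $p$, the extension from the product will be a weak limit of the following approximations.

\begin{thm}\label{approx}
Let $\Omega_1\subset\R^n$ and $\Omega_2\subset\R^m$ be $W^{1,p}$-extension domains with $1<p<\infty$, and let $k^1_\eps$ and $k^2_\eps$ be their kernels \eqref{kernel}. For $u\in W^{1,p}(\Omega_1\times\Omega_2)$ and $(x,y)\in\R^n\times\R^m$, put
\[
u_\eps(x,y)=\int_{\Omega_1}\int_{\Omega_2}k^1_\eps(x,z)\,k^2_\eps(y,w)\,u(z,w)\,dw\,dz.
\]
Then $\|u_\eps\|_{W^{1,p}(\R^{n+m})}\leq C\|u\|_{W^{1,p}(\Omega_1\times\Omega_2)}$ for $0<\eps<1$, and $u_\eps\to u$ in $L^p_{\rm loc}(\Omega_1\times\Omega_2)$ as $\eps\to0$.
\end{thm}

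\begin{proof}
\textbf{Step 1}: The norm bound. The kernels are locally Lipschitz and vanish at distance from the diagonal larger than a fixed constant, so $u_\eps$ is locally Lipschitz on $\R^{n+m}$. It thus suffices to estimate $u_\eps$ and its pointwise partial derivatives. Let $T^1_\eps$ and $T^2_\eps$ be the operators with kernels $k^1_\eps$ and $k^2_\eps$. For each $y\in\R^m$ we have $u_\eps(\cdot,y)=T^1_\eps f_y$, where
\[
f_y(z)=\int_{\Omega_2}k^2_\eps(y,w)u(z,w)\,dw.
\]
By Lemma \ref{integrate}, $f_y\in W^{1,p}(\Omega_1)$ and $D^\alpha f_y(z)=T^2_\eps[D_z^\alpha u(z,\cdot)](y)$ for $|\alpha|\leq1$. Using \eqref{W1p} for $T^1_\eps$, Fubini's theorem, and then \eqref{Lp} for $T^2_\eps$, we find
\begin{align*}
\int_{\R^m}\|u_\eps(\cdot,y)\|^p_{W^{1,p}(\R^n)}\,dy
&\leq C\sum_{|\alpha|\leq1}\int_{\Omega_1}\big\|T^2_\eps[D_z^\alpha u(z,\cdot)]\big\|^p_{L^p(\R^m)}\,dz\\
&\leq C\|u\|^p_{W^{1,p}(\Omega_1\times\Omega_2)}.
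\end{align*}
This bounds $u_\eps$ and $\nabla_xu_\eps$ in $L^p(\R^{n+m})$. Exchanging the two factors bounds $\nabla_yu_\eps$.

\textbf{Step 2}: Convergence. Fix a compact subset of $\Omega_1\times\Omega_2$. For small $\eps$, \eqref{mollifier} shows that on this set $u_\eps$ is the mollification of $u$ at scale $\eps$ by the kernel $\phi_n(x)\phi_m(y)$. Hence $u_\eps\to u$ in $L^p$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\Omega_1$ and $\Omega_2$ are $W^{1,p}$-extension domains, and let $u\in W^{1,p}(\Omega_1\times\Omega_2)$. If $p<\infty$, then $W^{1,p}(\R^{n+m})$ is reflexive, so the functions $u_\eps$ of Theorem \ref{approx} converge weakly along some sequence $\eps\to0$. The limit obeys the same norm bound and equals $u$ on $\Omega_1\times\Omega_2$, as required.

If $p=\infty$, take the locally Lipschitz representative of $u$, and let $N$ be its $W^{1,\infty}$-norm. Every slice $u(\cdot,y)$ has norm at most $CN$ in $W^{1,\infty}(\Omega_1)$. It therefore extends to a $CN$-Lipschitz function on $\R^n$, and so is itself $CN$-Lipschitz on $\Omega_1$. The same holds for the slices $u(x,\cdot)$ on $\Omega_2$. Since
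\[
|u(x,y)-u(x',y')|\leq|u(x,y)-u(x',y)|+|u(x',y)-u(x',y')|,
\]
the function $u$ is $L$-Lipschitz on $\Omega_1\times\Omega_2$ with $L=CN$. McShane's formula \cite{McS}
\[
v(\xi)=\inf\{u(\zeta)+L|\xi-\zeta|:\zeta\in\Omega_1\times\Omega_2\}
\]
defines an $L$-Lipschitz function on $\R^{n+m}$ that agrees with $u$ on $\Omega_1\times\Omega_2$. Truncating $v$ at the levels $\pm N$ gives the required extension.

For the converse, let $\Omega_1\times\Omega_2$ be a $W^{1,p}$-extension domain, $1<p\leq\infty$. Fix $\psi\in C_c^\infty(\Omega_2)$ with $\int\psi^2=1$. Given $f\in W^{1,p}(\Omega_1)$, let $v$ be an extension of $f(x)\psi(y)$ to $\R^{n+m}$, and put
\[
F(x)=\int_{\R^m}v(x,y)\psi(y)\,dy.
\]
Then $F=f$ almost everywhere on $\Omega_1$, and Lemma \ref{integrate} gives
\[
\|F\|_{W^{1,p}(\R^n)}\leq C\|v\|_{W^{1,p}(\R^{n+m})}\leq C\|f\|_{W^{1,p}(\Omega_1)}.
\]
Thus $\Omega_1$ is a $W^{1,p}$-extension domain, and by symmetry so is $\Omega_2$.
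\end{proof}

\end{document}
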